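\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{introclassical}{Theorem \ref{classical}}
\newtheorem*{introklein}{Corollary \ref{klein}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{example}[thm]{Example}

\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\q{\mathbf{q}}
\def\O{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cK{\mathcal{K}}
\def\cD{\mathcal{D}}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\op{\mathrm{op}}
\def\lten{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
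\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\dv}{\underline{dim}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Generalized Weyl algebras: Morita and derived equivalence at all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the classical generalized Weyl algebras (GWAs) up to Morita equivalence and up to derived equivalence. The defining polynomial may have multiple roots, and the equivalences need not respect the grading. It follows that Morita equivalent classical GWAs are strongly graded or strongly anti-graded Morita equivalent, which answers a question of Shipman. We first show that every equivalence lifts to the ambient deformed preprojective algebras. Next, we determine its effect on dimension vectors by reducing modulo primes. Finally, we obtain both classifications for the noncommutative deformations of all Kleinian singularities, of which the classical GWAs are the type $A$ case.
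\end{abstract}

\maketitle

\section{Introduction}

A classical generalized Weyl algebra (GWA) is built from a single polynomial.

\begin{defn}[Classical GWAs]
For nonzero $v\in\C[h]$, let $T(v)$ be the $\C$ algebra with generators $h,t_+,t_-$ and relations
\[
ht_+=t_+(h+1),\qquad t_-h=(h+1)t_-,\qquad t_+t_-=v(h),\qquad t_-t_+=v(h+1).
\]
It is graded by $\deg h=0$ and $\deg t_\pm=\pm1$.
\end{defn}

Modules are left modules, and all functors are linear over the ground field. For a noetherian algebra $A$ we write $\fmod A$ for the category of finitely generated modules and $D^b(A)$ for its bounded derived category. We write $D(A)$ for the derived category of all modules and $\per A$ for the perfect complexes. Two algebras $A,A'$ are \emph{derived equivalent} if there is a triangle equivalence $D(A)\simeq D(A')$.

Our answers are phrased in terms of two equivalence relations on polynomials. The first is a restatement of the one introduced by Shipman \cite{Sh}.

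\begin{defn}[Type]
Two nonzero polynomials of the same degree $n$ have the same \emph{type} if their roots can be listed with multiplicity as $a_1,\dots,a_n$ and $b_1,\dots,b_n$ so that, for all $i,j$,
\[
a_i-b_i\in\Z\qquad\text{and}\qquad a_i-a_j\in\Z_{>0}\iff b_i-b_j\in\Z_{>0}.
\]
They have the same \emph{unordered type} if their roots can be listed so that, for all $i,j$,
\[
a_i-b_i\in\Z\qquad\text{and}\qquad a_i=a_j\iff b_i=b_j.
\]
\end{defn}

Thus the type records, for each coset of $\Z$ in $\C$, the sequence of multiplicities of the roots in that coset, read from left to right. The unordered type forgets the order of each sequence.

The algebras $T(v)$ were studied by Bavula \cite{Bav} and Hodges \cite{H2}, and classified up to isomorphism by Bavula and Jordan \cite{BJ}. Hodges raised the Morita problem and solved it for quadratic $v$ \cite{H1,H2}. Richard and Solotar \cite{RS} found necessary conditions in higher degree. Shipman \cite[Theorem 4.8]{Sh} treated \emph{strongly graded} Morita equivalences, that is, equivalences of graded module categories compatible with the shift. He proved that one exists between $T(v)$ and $T(v')$ exactly when $v(h)$ and some $v'(b+h)$ have the same type. He then asked whether Morita equivalent classical GWAs are always strongly graded Morita equivalent, possibly after one of the gradings is reversed \cite[Question 1]{Sh}. The best ungraded result we know of is due to Tikaradze, who solved the Morita problem first for generic polynomials \cite{T1} and then for polynomials without multiple roots \cite[Theorem 1.2]{T2}. These are the GWAs of finite global dimension. For them every multiplicity is $1$, so the ordering in the definition of type plays no role.

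We remove the hypothesis on the roots, and we also solve the derived version of the problem.

\begin{introclassical}
Let $v,v'\in\C[h]$ be nonzero.
\begin{enumerate}
\item $T(v)$ and $T(v')$ are Morita equivalent if and only if $v(h)$ and $v'(b\pm h)$ have the same type for some $b\in\C$ and some choice of sign.
\item $T(v)$ and $T(v')$ are derived equivalent if and only if $v(h)$ and $v'(b\pm h)$ have the same unordered type for some $b\in\C$ and some choice of sign.
\end{enumerate}
\end{introclassical}

In particular, Shipman's question has a positive answer (Corollary \ref{shipman}). The proof is not special to type $A$. Let $\Phi$ be an irreducible simply laced root system and $\la$ a complex linear form on its root lattice. Crawley-Boevey and Holland \cite{CBH} attach to these data a noncommutative deformation $\O^\la$ of the Kleinian singularity of type $\Phi$. We recall the definition and our normalization in \S5.

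\begin{introklein}
$\O^\la$ and $\O^{\la'}$ are Morita equivalent if and only if there is an isomorphism of root systems $\gamma:\Phi\to\Phi'$ such that, for all $\beta\in\Phi$,
\[
\la(\beta)-\la'(\gamma\beta)\in\Z\qquad\text{and}\qquad \la(\beta)\in\Z_{>0}\iff\la'(\gamma\beta)\in\Z_{>0}.
\]
They are derived equivalent if and only if the same holds with $\{0\}$ in place of $\Z_{>0}$.
\end{introklein}

Both statements are cases of Theorem \ref{general}. It classifies all algebras $e\Pi e$, where $\Pi$ is a deformed preprojective algebra of extended Dynkin type whose weight does not vanish on the imaginary roots, and $e$ is a sum of vertex idempotents. The Morita classification for $e=1$ is due to Tikaradze \cite[Theorem 1.1]{T2}.

In section 2 we study finite dimensional $\Pi$ modules and put the pair $(\Pi,e)$ in a standard form, using the reflection functors and dominant weights of \cite{CBH}. We also construct the autoequivalences that will produce all the derived equivalences we need. For weight zero, equivalences of this kind are studied by Iyama and Wemyss \cite{IW}.

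In section 3 we deal with infinite global dimension. The algebra $\Pi$ can be recovered from the Cohen--Macaulay modules over $e\Pi e$; for $\O^\la$ this point of view is developed by Crawford \cite{Cr}. We show that a derived equivalence between two algebras $e\Pi e$ lifts to the algebras $\Pi$, and that the lift remembers which modules are killed by $e$. The model for this step is Pan's theorem on Cohen--Macaulay Auslander algebras of Gorenstein Artin algebras \cite{P}.

In section 4 we show that a derived equivalence of deformed preprojective algebras induces an isometry of root lattices. We take from \cite{T2} the idea of specializing the weights into a prime field while keeping track of $K_0$. There it is combined with an Azumaya splitting and a computation of Picard groups. We use the Euler form instead, which is available for derived equivalences. Finally, in section 5 we combine these results and prove the classification theorems.

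\section{Finite dimensional modules}

Let $Q$ be an extended Dynkin quiver with vertex set $I$, where $|I|\ge2$. The lattice $\Z^I$ has a basis $\ep_i$ and a symmetric form for which $(\ep_i,\ep_i)=2$ and, for $i\ne j$, $-(\ep_i,\ep_j)$ is the number of edges joining $i$ and $j$. The radical of the form is $\Z\delta$, where $\delta$ has positive coordinates. The \emph{real roots} are the vectors $\alpha$ with $(\alpha,\alpha)=2$. Each is positive or negative, and they form finitely many cosets of $\Z\delta$. The reflections $s_i$ in the $\ep_i$ generate the Weyl group $W$. See \cite{Kac2} for these facts.

Let $k$ be a commutative ring. We regard a weight $\la\in k^I$ as the linear form $\la(\alpha)=\sum\la_i\alpha_i$. The double $\bar Q$ has a reverse arrow $a^*$ for each arrow $a$ of $Q$, and the deformed preprojective algebra is
\[
\Pi^\la=k\bar Q\Big/\Big(\sum_{a\in Q}(aa^*-a^*a)-\sum_{i\in I}\la_ie_i\Big).
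\]
Up to an isomorphism fixing the vertex idempotents $e_i$, it is unchanged if we reorient $Q$ or multiply $\la$ by a unit. Over a field, a complex $N$ with finite dimensional total cohomology has a dimension vector $\dv N\in\Z^I$, whose $i$th coordinate is the Euler characteristic of $e_iN$. We will use four known results.

\smallskip
\noindent\textbf{(P1)} Over any field, $\gr\Pi^\la=\Pi^0$ for the path length filtration. The algebra $\Pi^\la$ is $2$-Calabi--Yau, with a projective bimodule resolution of length $2$ \cite[Theorem 1.1 and \S2]{CBK}. In particular its global dimension is at most $2$. If $Y$ is perfect and $M,N$ have finite dimensional total cohomology, then
\begin{gather}
\Hom(N,Y[i])\cong\Hom(Y,N[2-i])^*,\label{cy}\\
\sum_i(-1)^i\dim\Hom(M,N[i])=(\dv M,\dv N).\label{euler}
\end{gather}
The natural isomorphism \eqref{cy} is \cite[Lemma 4.1]{Ke2}, and \eqref{euler} follows from it and \cite[Proposition 2.6]{CBK}.

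\smallskip
\noindent\textbf{(P2)} Over $\C$, the algebra $\Pi^0$ is Morita equivalent to $\C[x,y]\rtimes\Gamma$ for a finite group $\Gamma\subset SL_2(\C)$ \cite{CBH}. So it is a finite module over a finitely generated central subalgebra, and $\Pi^\la$ is noetherian. The deformed preprojective algebras of Dynkin quivers are finite dimensional.

\smallskip
\noindent\textbf{(P3)} Over an algebraically closed field $k$, every finite dimensional module $N$ satisfies $\la(\dv N)=0$ in $k$, by taking the trace of the defining relation. Conversely, every positive real root $\alpha$ with $\la(\alpha)=0$ in $k$ is the dimension vector of a module. Indeed, $Q$ has an indecomposable representation of dimension $\alpha$ \cite{Kac1}, and it extends to $\Pi^\la$ by \cite[Theorem 3.3]{CB}.

\smallskip
\noindent\textbf{(P4)} Over a field, if $\la_i\ne0$ then there is a Morita equivalence from $\Pi^\la$ to $\Pi^{\la\circ s_i}$ which acts on dimension vectors by $s_i$ \cite[Theorem 5.1]{CBH}.

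\smallskip
Except in \S4, the ground field is $\C$.

\begin{defn}[Triples]
A \emph{triple} $\q=(Q,\la,J)$ consists of a quiver $Q$ as above, a weight $\la\in\C^I$ with $\la(\delta)=1$, and a nonempty subset $J\subset I$. We set
\[
\Pi=\Pi^\la,\qquad e=\sum_{j\in J}e_j,\qquad A=A(\q)=e\Pi e,
\]
and we let $\cN\subset\fmod\Pi$ be the Serre subcategory of modules killed by $e$. Among the real roots $\alpha$ with $\la(\alpha)=0$, let $\Delta^0$ be the set of those with $\alpha_j=0$ for all $j\in J$, and let $\Delta^+$ be the set of those with $\alpha_j>0$ for some $j\in J$. Objects attached to a second triple $\q'$ carry a prime.
\end{defn}

Since $\Pi$ is noetherian, so is $A$, and $M\mapsto eM$ identifies $\fmod A$ with the quotient category $\fmod\Pi/\cN$. The algebra $\Pi/\Pi e\Pi$ is a deformed preprojective algebra of the full subquiver on $I\setminus J$, whose components are Dynkin. Hence the modules in $\cN$ are finite dimensional. Let $D_\cN\subset D^b(\Pi)$ consist of the complexes with cohomology in $\cN$. The next lemma is immediate from (P3).

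\begin{lemma}\label{roots}
A real root lies in $\Delta^0$ if and only if it is the dimension vector of an object of $D_\cN$. It lies in $\Delta^+$ if and only if it is the dimension vector of a finite dimensional module that is not in $\cN$. \qed
\end{lemma}

\begin{defn}[Isometries]
An \emph{isometry} $\q\to\q'$ is an isomorphism $g:\Z^I\to\Z^{I'}$ that preserves the forms and satisfies $\la'\circ g=\la$. It is \emph{admissible} if $g\Delta^0=\Delta'^0$, and \emph{positive} if $g\Delta^+=\Delta'^+$.
\end{defn}

An isometry takes $\delta$ to $\delta'$, because $\la(\delta)=\la'(\delta')=1$. The set of real roots killed by $\la$ is the disjoint union of $\Delta^+$, $\Delta^0$ and $-\Delta^+$, so positive isometries are admissible.

Order $\C$ lexicographically, first by real part and then by imaginary part. Call $\la$ \emph{dominant} if $\la_i\ge0$ for all $i$. In that case put $I_\la=\{i:\la_i=0\}$, a proper subset of $I$. The real roots killed by $\la$ then form the finite root system with basis $\{\ep_i:i\in I_\la\}$ and Weyl group $W_\la=\langle s_i:i\in I_\la\rangle$. For $i\in I_\la$ let $S_i$ be the module with dimension vector $\ep_i$. We call a triple \emph{standard} if $\la$ is dominant and $I\setminus J\subset I_\la$.

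\begin{lemma}\label{standard}\mbox{}
\begin{enumerate}
\item If $\la$ is dominant, then the finite dimensional simple $\Pi^\la$ modules are the $S_i$ with $i\in I_\la$.
\item For every triple $\q$ there are a standard triple $\q'$ and a positive isometry $\q\to\q'$ such that $A(\q)$ and $A(\q')$ are Morita equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A finite dimensional module $N$ has $\la(\dv N)=0$, so it is supported on $I_\la$. It is therefore a module over the undeformed preprojective algebra of the subquiver on $I_\la$. That algebra is finite dimensional and graded by path length, so the arrows act by zero on its simple modules.

(ii) Since $\la(\delta)=1$, only finitely many positive real roots $\alpha$ have $\la(\alpha)<0$. If $\la_i<0$, then replacing $\la$ by $\la\circ s_i$ lowers their number by one. So (P4) gives a dominant weight $\mu$ and an equivalence $F:\fmod\Pi^\la\to\fmod\Pi^\mu$ that acts on dimension vectors by some $w\in W$ with $\mu\circ w=\la$.

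The Serre subcategory $F(\cN)$ consists of finite dimensional modules. By (i) it is generated by the $S_i$ with $i$ in some subset $K\subset I_\mu$. Thus $F(\cN)=\cN'$ for the standard triple $\q'=(Q,\mu,I\setminus K)$. Passing to quotient categories gives $\fmod A\simeq\fmod A'$, and $w$ is positive by Lemma \ref{roots}.
\end{proof}

\begin{lemma}\label{factor}
An isometry $g:\q\to\q'$ of standard triples has the form $g=\rho u$, where $u\in W_\la$ and $\rho$ is induced by an isomorphism of the underlying graphs with $\la'\circ\rho=\la$.
\end{lemma}

\begin{proof}
The vectors $g^{-1}(\ep'_i)$ form a basis of the affine root system. Every such basis is $W$ conjugate to $\{\ep_i\}$ or to $\{-\ep_i\}$ \cite[Proposition 5.9]{Kac2}. The second case cannot occur, since $\delta$ is fixed by $W$ and is a positive combination of the $g^{-1}(\ep'_i)$. Hence $g=\rho u$ with $u\in W$ and $\rho$ a graph isomorphism. The weight $\mu=\la'\circ\rho$ is dominant and $\mu\circ u=\la$.

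We show by induction on the length of $u$ that this forces $u\in W_\la$, and hence $\mu=\la$. If $u\ne1$, choose $i$ with $u\ep_i$ negative. Then $0\le\la_i=\mu(u\ep_i)\le0$, so $i\in I_\la$ and $\la\circ s_i=\la$. The element $us_i$ is shorter than $u$ and satisfies $\mu\circ us_i=\la$.
\end{proof}

\begin{lemma}\label{twist}
Let $\la$ be dominant and $u\in W_\la$. There is a triangle autoequivalence $\Theta_u$ of $D^b(\Pi)$ such that $\Theta_u(S_j)\cong S_l$ whenever $j,l\in I_\la$ and $u\ep_j=\ep_l$.
\end{lemma}

\begin{proof}
By \eqref{cy} and \eqref{euler}, each $S_i$ is $2$-spherical. For $i\ne j$, the space $\Ext^*(S_i,S_j)$ is one dimensional and lies in degree $1$ if $i,j$ are adjacent, and is zero otherwise. By \cite[Propositions 2.10, 2.12, 2.13]{ST}, the twists
\[
\Theta_i(Y)=\operatorname{cone}\big(\RHom(S_i,Y)\otimes_\C S_i\to Y\big)
\]
are therefore autoequivalences that satisfy the braid relations up to isomorphism. Define $\Theta_u$ by composing twists along any reduced expression for $u$.

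We now follow the usual argument for braid group actions, as in \cite[Proposition 8.20]{Ja}, and induct on the length of $u$. Suppose that $u\ne1$ and $u\ep_j=\ep_l$. Choose $i\in I_\la$ with $u\ep_i$ negative, so that $i\ne j$. Write $u=u'u''$, where $u''\in\langle s_i,s_j\rangle$ and $u'$ is the shortest element of $u\langle s_i,s_j\rangle$. Then the lengths add, $u''\ne1$, and $u'\ep_i,u'\ep_j$ are positive. Since $u'$ takes $u''\ep_j$ to a simple root, $u''\ep_j$ must be $\ep_i$ or $\ep_j$. By induction it suffices to prove the assertion for $u''$ and this $j$.

If $i,j$ are not adjacent, then $u''=s_i$ and $\Theta_i(S_j)\cong S_j$. If they are adjacent, then $u''=s_js_i$ and $u''\ep_j=\ep_i$. In this case $N=\Theta_i(S_j)$ is the nonsplit extension $0\to S_j\to N\to S_i\to0$. The connecting map $\Ext^1(S_j,S_i)\to\Ext^2(S_j,S_j)$ is bijective by \eqref{cy}. So $\RHom(S_j,N)\cong\C$, and $\Theta_j(N)\cong\operatorname{cone}(S_j\to N)\cong S_i$.
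\end{proof}

\section{Cohen--Macaulay modules}

In this section we lift equivalences from $A$ to $\Pi$. We begin by recalling two general theories.

The first is derived Morita theory \cite{Ri1,Ri2,Ke1}. Let $B,B'$ be algebras over a field. A complex $X$ of $(B',B)$ bimodules is \emph{two-sided tilting} if $X\lten_B-:D(B)\to D(B')$ is an equivalence. This holds if and only if $X$ is perfect on each side and the natural maps $B\to\RHom_{B'}(X,X)$ and $B'\to\RHom_{B^\op}(X,X)$ are quasi-isomorphisms. An object $U\in\per B'$ is \emph{tilting} if it generates $\per B'$ as a thick subcategory and $\Hom(U,U[i])=0$ for $i\ne0$. Given such a $U$ and an isomorphism $B^\op\cong\End(U)$, there are a two-sided tilting complex $X$ and an isomorphism $X\cong U$ in $D(B')$ compatible with the actions of $B$. In particular, if $B$ and $B'$ are noetherian and derived equivalent, there is an equivalence $D^b(B)\simeq D^b(B')$ that takes $\per B$ onto $\per B'$.

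The second is due to Buchweitz \cite[\S4, Theorem 4.4.1]{Bu}. Let $B$ be noetherian and of finite injective dimension on both sides. Let $\CM B$ be the category of $G\in\fmod B$ with $\Ext^i(G,B)=0$ for $i>0$. Every such $G$ is the kernel of a map between finitely generated projectives. Moreover, the stable category of $\CM B$ modulo projectives maps to $D^b(B)/\per B$ by an equivalence.

We write $\add M$ for the category of summands of finite direct sums of copies of $M$. For the algebras $\O^\la$, compare the next lemma with \cite{CBH,Cr}.

\begin{lemma}\label{cm}
For any triple, $A$ has injective dimension at most $2$ on both sides. The functor $Y\mapsto eY$ is an equivalence from finitely generated projective $\Pi$ modules to $\CM A$. In particular $\CM A=\add e\Pi$ and $\End_A(e\Pi)=\Pi^\op$. The kernel of any map between finitely generated projective $A$ modules lies in $\CM A$.
\end{lemma}

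\begin{proof}
Let $M,Y\in\fmod\Pi$ with $Y$ projective, and let $C$ be the cone of $\Pi e\lten_AeM\to M$. The cohomology modules of $C$ lie in $\cN$ and sit in degrees $\le0$. For $N\in\cN$, \eqref{cy} shows that $\Ext^i(N,Y)=0$ for $i\ne2$, and that $\Ext^i(N,\Pi e)=0$ for all $i$. The spectral sequence $\Ext^r(H^{-s}C,Y)\Rightarrow\Hom(C,Y[r+s])$ gives $\Hom(C,Y[i])=0$ for $i\le1$, and for all $i$ if $Y=\Pi e$. By adjunction,
\[
\Hom_\Pi(M,Y)\cong\Hom_A(eM,eY),\qquad \Ext^i_\Pi(M,\Pi e)\cong\Ext^i_A(eM,A).
\]
So $Y\mapsto eY$ is fully faithful on finitely generated projectives and takes them into $\CM A$. Every finitely generated $A$ module has the form $eM$, so $A$ has left injective dimension at most $2$. The anti-automorphism of $\Pi$ that fixes each $e_i$ and exchanges $a$ with $a^*$ gives the same bound on the right.

A map between finitely generated projective $A$ modules is obtained by applying $e$ to a map in $\add\Pi e$. The kernel $Y$ of the latter is projective, since $\Pi$ has global dimension at most $2$, and the kernel of the former is $eY$. This proves the last assertion. It also proves essential surjectivity, as every object of $\CM A$ is such a kernel.
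\end{proof}

Let $\cP$ be the thick subcategory of $D^b(\Pi)=\per\Pi$ generated by $\Pi e$. The functor $\Pi e\lten_A-$ is an equivalence $\per A\simeq\cP$.

\begin{lemma}\label{perp}
Inside $D^b(\Pi)$ we have $D_\cN=\cP^\perp$ and $\cP={}^\perp D_\cN$.
\end{lemma}

\begin{proof}
The first equality holds because $\Hom(\Pi e,Y[i])=eH^i(Y)$. It implies $\cP\subset{}^\perp D_\cN$. Conversely, let $Y\in{}^\perp D_\cN$ be a bounded complex of finitely generated projectives, and let $C$ be the cone of $\Pi e\lten_AeY\to Y$. It is bounded above with cohomology in $\cN$, so $\Hom(Y,C)=\Hom(Y,\tau_{\ge m}C)=0$ for $m\ll0$. Hence the identity of $Y$ factors through $\Pi e\lten_AeY$, which is a bounded above complex with terms in $\add\Pi e$. A chain map from $Y$ to this complex lands in a bounded subcomplex obtained by brutal truncation. So $Y$ is a summand of an object of $\cP$.
\end{proof}

\begin{prop}\label{lift}
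If $A(\q)$ and $A(\q')$ are derived equivalent, then there is a two-sided tilting complex $X$ of $(\Pi',\Pi)$ bimodules such that $X\lten_\Pi-$ takes $D_\cN$ onto $D_{\cN'}$. If they are Morita equivalent, then $X$ can be chosen to be an invertible bimodule.
\end{prop}

\begin{proof}
Put $\cD=D^b(A')$, and let $F:D^b(A)\to\cD$ be an equivalence that takes $\per A$ onto $\per A'$. Let $\cK$ be the homotopy category of bounded complexes in $\CM A'$. Lemma \ref{cm} identifies $\cK$ with $\per\Pi'$. We will call a bounded complex of finitely generated projectives \emph{strictly perfect}. The comparison map
\[
\theta:\Hom_\cK(Y,Z)\to\Hom_\cD(Y,Z)
\]
is bijective if $Y$ is strictly perfect. It is also bijective if $Z$ is strictly perfect, by induction on the lengths of the two complexes and the definition of $\CM A'$. The same statements hold over $A$.

Let $M=e\Pi$. Truncating a projective resolution far to the left and using Lemma \ref{cm}, we represent $F(M)$ by a bounded complex
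\[
U=(G\to U^{m+1}\to U^{m+2}\to\cdots)
\]
with $G\in\CM A'$ in degree $m$ and all other terms finitely generated projective. Let $P$ be the subcomplex in degrees $>m$ and put $\tilde G=G[-m]$, so that $P\to U\to\tilde G\to P[1]$ is a triangle in $\cK$. We show in three steps that $U$ is a tilting object of $\cK$.

\emph{Nonpositive degrees.} On $\Hom(\tilde G,\tilde G[i])$, the map $\theta$ is bijective for $i\le0$ and injective for all $i$. Apply the five lemma to
\[
\Hom(\tilde G,\tilde G[i-1])\to\Hom(\tilde G,P[i])\to\Hom(\tilde G,U[i])\to\Hom(\tilde G,\tilde G[i])\to\Hom(\tilde G,P[i+1]).
\]
On the middle term, $\theta$ is then bijective for $i\le0$ and injective for $i=1$. Next apply it to
\[
\Hom(P,U[i-1])\to\Hom(\tilde G,U[i])\to\Hom(U,U[i])\to\Hom(P,U[i])\to\Hom(\tilde G,U[i+1]).
\]
We find that $\Hom_\cK(U,U[i])\cong\Hom_\cD(U,U[i])\cong\Hom_{D^b(A)}(M,M[i])$ for $i\le0$. This space is zero for $i<0$, and $\End_\cK(U)\cong\Pi^\op$ by Lemma \ref{cm}.

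\emph{Positive degrees.} Let $f:U\to U[i]$ be a chain map with $i>0$. For degree reasons, $f$ factors through a chain map $f_1:U\to P[i]$. Represent $F^{-1}(P[i])$ by a strictly perfect complex $L$. Since $M\in\CM A$, the morphism $F^{-1}(f_1):M\to L$ is represented by a chain map. It therefore factors through the subcomplex $L^{\ge0}$ of terms in degrees $\ge0$. We have $\Hom(L^{\ge0},M[i])=0$, because $L^{\ge0}$ is strictly perfect and has no term in degree $-i$.

Now apply $F$. In $\cD$, the map $f_1$ factors as $U\to P_1\to P[i]$, where $P_1$ is strictly perfect and $\Hom_\cD(P_1,U[i])=0$. Since $P_1$ and $P[i]$ are strictly perfect, both the factorization and the vanishing hold in $\cK$ as well. Hence $f=0$ in $\cK$.

\emph{Generation.} The idempotent $e\in\End(M)$ cuts out the summand $A$ of $M$. Represent $F(A)$ by a strictly perfect complex $V$. The inclusion $V\to U$ and the projection $U\to V$ lift uniquely to $\cK$, where they exhibit $V$ as the summand of $U$ cut out by $e$. Since $V$ generates $\per A'$, the thick subcategory of $\cK$ generated by $U$ contains all strictly perfect complexes. So it contains $P$, and hence $G$.

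By Lemma \ref{cm} and Buchweitz's equivalence, every object of $D^b(A)/\per A$ lies in $\add M$. Therefore every object of $\cD/\per A'$ lies in $\add G[-m]$, and so also in $\add G$. In particular $e'\Pi'$ lies in $\add G$ in the stable category, which means that $e'\Pi'\in\add(G\oplus A')$ as a module. Thus $U$ generates $\cK$.

We can now regard $U$ as a tilting complex over $\Pi'$ with endomorphism ring $\Pi^\op$. Let $X$ be the associated two-sided tilting complex. Then $X\lten_\Pi\Pi e$ corresponds to $V$, which generates $\cP'$. So $X\lten_\Pi-$ takes $\cP$ onto $\cP'$, and by Lemma \ref{perp} it takes $D_\cN$ onto $D_{\cN'}$.

If $F$ comes from a Morita equivalence, then $F(M)\in\CM A'$ and we may take $U=G=F(M)$ with $m=0$. The corresponding $\Pi'$ module is a projective generator, so $X$ can be taken to be an invertible bimodule.
\end{proof}

\section{Reduction modulo primes}

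Fix two triples and a two-sided tilting complex $X$ of $(\Pi',\Pi)$ bimodules. The subsets $J,J'$ play no role in this section.

The algebra $\gr\Pi$ is noetherian of finite global dimension, and its degree zero part is $\C^I$. By Quillen's theorem on filtered rings \cite[\S6, Theorem 7]{Q}, the classes $[e_j\Pi]$ form a basis of $K_0(\Pi^\op)$. Define integers $g_{ij}$ by
\begin{equation}\label{defg}
[e'_iX]=\sum_{j\in I}g_{ij}[e_j\Pi],\qquad i\in I'.
\end{equation}
Since $-\lten_{\Pi'}X$ is an equivalence, this matrix defines an isomorphism $g:\Z^I\to\Z^{I'}$. For every $N$ with finite dimensional total cohomology, \eqref{defg} gives
\begin{equation}\label{dimg}
\dv(X\lten_\Pi N)=g(\dv N).
\end{equation}
Over $\C$ there may be no nonzero such $N$. In positive characteristic there will be enough of them to show that $g$ preserves the forms.

Suppose that $R\subset\C$ is a subring containing the coordinates of $\la$ and $\la'$. For a commutative $R$ algebra $k$, write $\Pi_k$ and $\Pi'_k$ for the corresponding deformed preprojective algebras over $k$. Their formation commutes with base change.

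\begin{lemma}\label{spread}
There is a finitely generated such ring $R$ with the following property. For every homomorphism from $R$ to a field $k$, there is a triangle equivalence $F_k:D(\Pi_k)\to D(\Pi'_k)$ that takes each finite dimensional module $N$ to a complex with finite dimensional total cohomology and dimension vector $g(\dv N)$. If $X$ is an invertible bimodule, then $F_k$ takes modules to modules.
\end{lemma}

\begin{proof}
Put $E_R=\Pi'_R\otimes_R\Pi_R^\op$. The finiteness of $\Pi^0$ over a finitely generated central subalgebra in (P2) is expressed by finitely many equations among finitely many elements. So it holds over every sufficiently large finitely generated $R\subset\C$. The associated graded rings of $\Pi_R$, $\Pi'_R$ and $E_R$ are quotients of the undeformed algebras or of their tensor product. They are therefore finite over finitely generated commutative $R$ algebras, and so $\Pi_R$, $\Pi'_R$ and $E_R$ are noetherian. By generic freeness, after inverting one element of $R$ we may assume that $\gr\Pi_R$ and $\gr\Pi'_R$ are free over $R$. Then $\Pi_R$ and $\Pi'_R$ are projective over $R$. These properties persist when we adjoin finitely many elements to $R$.

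The ring $E_\C$ is noetherian, and it has finite global dimension by (P1). So we may replace $X$ by a bounded complex of finitely generated projective $E_\C$ modules. Choose a quasi-isomorphism $Y\to X$ of complexes of left $\Pi'$ modules, and quasi-isomorphisms $Z_i\to e'_iX$ of complexes of right $\Pi$ modules, with $Y$ and the $Z_i$ strictly perfect. Put $Z=\bigoplus Z_i$. If $X$ was an invertible bimodule, take $Z$ concentrated in degree zero. After enlarging $R$, all these complexes and maps are defined over $R$. So are stable isomorphisms of projective modules witnessing the equations $[Z_i]=\sum_j g_{ij}[e_j\Pi]$.

Consider the four maps
\begin{equation}\label{four}
Y_R\to X_R,\qquad Z_R\to X_R,\qquad \Pi_R\to\Hom^\bullet_{\Pi'_R}(Y_R,X_R),\qquad \Pi'_R\to\Hom^\bullet_{\Pi_R^\op}(Z_R,X_R).
\end{equation}
The last two are obtained from the first two using the remaining action on $X_R$. All four are quasi-isomorphisms over $\C$, and hence over the fraction field of $R$. We claim that they become quasi-isomorphisms after inverting a single nonzero element of $R$.

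The module $H^*(X_R)$ is finitely generated over $E_R$, and $H^*(Y_R)$ is finitely generated over $\Pi'_R$. After inverting an element, we may assume that the image of $H^*(Y_R)$ contains a set of $E_R$ generators of $H^*(X_R)$. We may also assume that the image is stable under right multiplication by the vertices and arrows of $\Pi_R$, since this need only be checked on finitely many generators. The map on cohomology is then onto. Its kernel is finitely generated over $\Pi'_R$ and is $R$ torsion, so it vanishes after inverting another element. The same argument applies to $Z_R\to X_R$. Now $H^*(X_R)$ is finitely generated on each side. Hence the cones of the last two maps have $R$ torsion cohomology that is finitely generated over $\Pi_R^\op$ and $\Pi'_R$, respectively. One more localization proves the claim.

The cones of the maps \eqref{four} are now bounded acyclic complexes of projective $R$ modules, so they stay acyclic under any base change $R\to k$. Thus $X_k$ is a two-sided tilting complex. Put $F_k=X_k\lten_{\Pi_k}-$. The remaining assertions follow from $e'_iF_k(N)\cong(Z_i)_k\otimes_{\Pi_k}N$.
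\end{proof}

The following fact is well known, and is used for the same purpose in \cite{T2}.

\begin{lemma}\label{primes}
Let $R\subset\C$ be a finitely generated ring and $0\ne r\in R$. There are a prime $p$ and a homomorphism $\phi:R\to\F_p$ with $\phi(r)\ne0$.
\end{lemma}

\begin{proof}
By the Nullstellensatz, $R[1/r]$ maps to a number field. The image is integral at all but finitely many primes of that field, and infinitely many of those primes have residue degree one.
\end{proof}

\begin{thm}\label{rigid}
The map $g$ preserves the symmetric forms, and $\la'\circ g=\eta\la$ for some $\eta=\pm1$. If $X$ is an invertible bimodule, then $\eta=1$.
\end{thm}

\begin{proof}
Take $R$ as in Lemma \ref{spread}. Let $\phi:R\to\F_p$ be any homomorphism to a finite prime field; one exists by Lemma \ref{primes}. Let $k$ be an algebraic closure of $\F_p$. If $\alpha,\beta$ are dimension vectors of $\Pi_k$ modules, then Lemma \ref{spread}, \eqref{euler} and (P3) give
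\begin{equation}\label{modp}
(g\alpha,g\beta)=(\alpha,\beta)\ \text{ in }\Z,\qquad \phi(\la'(g\alpha))=0\ \text{ in }\F_p.
\end{equation}
For each $i\in I$ choose an integer $m_i\ge0$ with $\phi(\la_i)+m_i=0$, and put $\beta_i=\ep_i+m_i\delta$. For every integer $l\ge0$, the vector $\beta_i+lp\delta$ is a positive real root killed by $\phi\circ\la$. By (P3) it is the dimension vector of a $\Pi_k$ module. These vectors span a subgroup of finite index in $\Z^I$, so \eqref{modp} shows that $g$ preserves the forms. It then preserves their radicals, so $g\delta=\eta\delta'$ with $\eta=\pm1$. Note that neither $g$ nor $\eta$ depends on $\phi$.

The linear form $\nu=\la'\circ g-\eta\la$ takes values in $R$ and vanishes on $\delta$. By \eqref{modp}, $\phi(\nu(\ep_i))=\phi(\nu(\beta_i))=0$. This holds for every $\phi$, so $\nu=0$ by Lemma \ref{primes}.

If $X$ is an invertible bimodule, then $F_k$ takes modules to modules. So $g\beta_i+lp\eta\delta'$ has nonnegative coordinates for all $l\ge0$, and therefore $\eta=1$.
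\end{proof}

\section{Morita and derived equivalence}

\begin{thm}\label{general}
Let $\q$ and $\q'$ be triples.
\begin{enumerate}
\item $A(\q)$ and $A(\q')$ are Morita equivalent if and only if there is a positive isometry $\q\to\q'$.
\item $A(\q)$ and $A(\q')$ are derived equivalent if and only if there is an admissible isometry $\q\to\q'$.
\end{enumerate}
\end{thm}

\begin{proof}
(Only if.) Take $X$ from Proposition \ref{lift}, and let $g$ and $\eta$ be as in Theorem \ref{rigid}. Then $\eta g$ is an isometry. The functor $X\lten_\Pi-$ takes $D_\cN$ onto $D_{\cN'}$, so \eqref{dimg} and Lemma \ref{roots} give $g\Delta^0=\Delta'^0$. Since $\Delta^0=-\Delta^0$, the isometry $\eta g$ is admissible. In the Morita case, $X$ is an invertible bimodule and $\eta=1$. The functor then matches the finite dimensional modules outside $\cN$ with those outside $\cN'$, so $g$ is positive by Lemma \ref{roots}.

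(If.) By Lemma \ref{standard} we may assume that both triples are standard. A graph isomorphism that matches the weights induces an isomorphism of deformed preprojective algebras matching the vertex idempotents. So by Lemma \ref{factor} we may further assume that $Q=Q'$, that $\la=\la'$, and that the given isometry is an element $u\in W_\la$.

Put $K=I\setminus J$ and $K'=I\setminus J'$. Then $\Delta^0$ and $\Delta'^0$ are the finite root systems with bases $\{\ep_j:j\in K\}$ and $\{\ep_j:j\in K'\}$. In both cases of the theorem $u\Delta^0=\Delta'^0$. The group $\langle s_j:j\in K\rangle$ acts transitively on the bases of $\Delta^0$. Its elements fix $\la$ and do not change the coordinates indexed by $J$, so they are positive isometries of $\q$. After multiplying $u$ on the right by one of them, we may assume that
\begin{equation}\label{bases}
u\{\ep_j:j\in K\}=\{\ep_j:j\in K'\}.
\end{equation}

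Suppose that $u$ is positive. Each $\ep_i$ with $i\in I_\la\setminus K$ lies in $\Delta^+$, so its image is a positive root. Together with \eqref{bases}, this shows that $u\ep_i$ is positive for all $i\in I_\la$. Hence $u=1$ and $J=J'$, which proves (i).

Now suppose only that $u$ is admissible. By Lemma \ref{standard}(i), the triangulated categories $D_\cN$ and $D_{\cN'}$ are generated by the $S_j$ with $j\in K$ and $j\in K'$, respectively. By \eqref{bases} and Lemma \ref{twist}, $\Theta_u$ takes $D_\cN$ onto $D_{\cN'}$. By Lemma \ref{perp} it takes $\cP$ onto $\cP'$. So $\per A\simeq\per A'$, and the image of $A$ is a tilting complex over $A'$ with endomorphism ring $A^\op$. This proves (ii).
\end{proof}

Let $0\in I$ be an extending vertex, so that $\delta_0=1$. The real roots with $\alpha_0=0$ form an irreducible simply laced finite root system $\Phi$, and $\Z^I=\Z\Phi\oplus\Z\delta$. A linear form $\la:\Z\Phi\to\C$ extends uniquely to a weight with $\la(\delta)=1$, and we put $\O^\la=e_0\Pi^\la e_0$. The deformations of \cite{CBH} are noncommutative exactly when $\la(\delta)\ne0$. Since $\la$ can be rescaled, our normalization covers all of those.

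\begin{cor}\label{klein}
$\O^\la$ and $\O^{\la'}$ are Morita equivalent if and only if there is an isomorphism of root systems $\gamma:\Phi\to\Phi'$ such that, for all $\beta\in\Phi$,
\[
\la(\beta)-\la'(\gamma\beta)\in\Z\qquad\text{and}\qquad \la(\beta)\in\Z_{>0}\iff\la'(\gamma\beta)\in\Z_{>0}.
\]
They are derived equivalent if and only if the same holds with $\{0\}$ in place of $\Z_{>0}$.
\end{cor}

\begin{proof}
The isomorphisms $g:\Z^I\to\Z^{I'}$ that preserve the forms and take $\delta$ to $\delta'$ are given on $\Z\Phi$ by $g\beta=\gamma\beta+c(\beta)\delta'$. Here $\gamma$ is an isomorphism of root systems and $c:\Z\Phi\to\Z$ is linear. The condition $\la'\circ g=\la$ says that $c=\la-\la'\circ\gamma$. So isometries correspond to those $\gamma$ for which $\la-\la'\circ\gamma$ is integral on $\Phi$.

The real roots killed by $\la$ are the vectors $\beta-\la(\beta)\delta$ with $\beta\in\Phi$ and $\la(\beta)\in\Z$. Such a root lies in $\Delta^0$ when $\la(\beta)=0$, and in $\Delta^+$ when $\la(-\beta)>0$. Its image under $g$ is $\gamma\beta-\la'(\gamma\beta)\delta'$. Now apply Theorem \ref{general}.
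\end{proof}

It is well known that the classical GWAs are the algebras $\O^\la$ of type $A$; see for instance \cite[\S4]{Sh}. We need the exact correspondence of parameters, so we record it.

\begin{lemma}\label{dictionary}
Let $v=\prod_{i=1}^n(h-a_i)$ with $n\ge2$. Let $\Phi=\{f_i-f_j:i\ne j\}$, where $f_1,\dots,f_n$ is the standard basis of $\Z^n$, and put $\la(f_i-f_j)=a_i-a_j$. Then $T(v)\cong\O^\la$.
\end{lemma}

\begin{proof}
Let $Q$ be the cycle with vertices $\Z/n$ and arrows $i+1\to i$, and identify $\ep_i$ with $f_i-f_{i+1}$ for $1\le i<n$. Then $\la_i=a_i-a_{i+1}$ for these $i$, and $\la_0=1-a_1+a_n$. Let $y$ be the sum of the arrows of $Q$ and $x$ the sum of their reverses. Thus $xe_i=e_{i+1}x$, $ye_{i+1}=e_iy$ and $yx-xy=\sum\la_ie_i$. Set
\[
h=(xy+a_n)e_0,\qquad t_+=x^ne_0,\qquad t_-=y^ne_0.
\]
Induction on $i$ gives, for $1\le i\le n$,
\[
yx^ie_0=x^{i-1}e_0(h+1-a_i),\qquad xy^ie_0=y^{i-1}e_0(h-a_{n+1-i}).
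\]
Hence $t_-t_+=v(h+1)$ and $t_+t_-=v(h)$. Moving $xy$ once around the cycle and using $\sum\la_i=1$ gives the other two relations. So we have a homomorphism $T(v)\to e_0\Pi^\la e_0$. By (P1), the associated graded ring of the target is $e_0\Pi^0e_0=\C[x^n,xy,y^n]\subset\C[x,y]$. The elements $h^s$ and $t_\pm^rh^s$, with $r\ge1$ and $s\ge0$, span $T(v)$, and the symbols of their images form the monomial basis of this ring. So the homomorphism is bijective.
\end{proof}

\begin{thm}[Classical GWAs]\label{classical}
Let $v,v'\in\C[h]$ be nonzero.
\begin{enumerate}
\item $T(v)$ and $T(v')$ are Morita equivalent if and only if $v(h)$ and $v'(b\pm h)$ have the same type for some $b\in\C$ and some choice of sign.
\item $T(v)$ and $T(v')$ are derived equivalent if and only if $v(h)$ and $v'(b\pm h)$ have the same unordered type for some $b\in\C$ and some choice of sign.
\end{enumerate}
\end{thm}

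\begin{proof}
Rescaling $t_+$, we may assume that $v$ and $v'$ are monic. Let their roots be $a_1,\dots,a_n$ and $a'_1,\dots,a'_{n'}$.

Suppose first that $n,n'\ge2$, and apply Lemma \ref{dictionary} and Corollary \ref{klein}. The two root systems are isomorphic only if $n=n'$. In that case the isomorphisms are the maps $\gamma(f_i-f_j)=\eta(f_{\pi i}-f_{\pi j})$, where $\pi$ is a permutation and $\eta=\pm1$. The form $\la-\la'\circ\gamma$ is integral exactly when the numbers $a_i-\eta a'_{\pi i}$ are all congruent modulo $\Z$. Equivalently, there is a $b\in\C$ such that the numbers $b_i=\eta(a'_{\pi i}-b)$ satisfy $a_i-b_i\in\Z$. The $b_i$ are the roots of $v'(b+\eta h)$, and $\la'(\gamma(f_i-f_j))=b_i-b_j$. So the two criteria of Corollary \ref{klein} become the definitions of type and unordered type.

It remains to treat degrees $0$ and $1$. In each of these degrees, all the algebras are isomorphic and all the monic polynomials are translates of one another. So it suffices to show that derived equivalence preserves the degree. We use the derived invariance of Hochschild homology and cohomology.

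For $T=T(v)$, the space $[T,T]$ is spanned by the commutators with $h,t_+,t_-$. It contains every homogeneous component of nonzero degree. Its degree zero part consists of the polynomials $f(h+1)-f(h)$ with $f\in v\C[h]$. Therefore $\dim HH_0(T)=\max(n-1,0)$. Finally, every derivation of the Weyl algebra $T(h)$ is inner, whereas $T(1)$ has the outer derivation $h\mapsto1$, $t_\pm\mapsto0$. So $HH^1$ separates degree $0$ from degree $1$.
\end{proof}

Following \cite{Sh}, call two graded algebras \emph{strongly anti-graded Morita equivalent} if they become strongly graded Morita equivalent when the grading on one of them is reversed.

\begin{cor}\label{shipman}
If $T(v)$ and $T(v')$ are Morita equivalent, then they are strongly graded or strongly anti-graded Morita equivalent.
\end{cor}

\begin{proof}
By Theorem \ref{classical}, $v$ has the same type as $w(h)=v'(b\pm h)$ for some $b$ and some sign. By \cite[Theorem 4.8]{Sh}, recalled in the introduction, $T(v)$ and $T(w)$ are strongly graded Morita equivalent. For the plus sign, $h\mapsto b+h$, $t_\pm\mapsto t_\pm$ is a graded isomorphism $T(v')\to T(w)$. For the minus sign, $h\mapsto b-1-h$, $t_\pm\mapsto t_\mp$ is an isomorphism that reverses the grading.
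\end{proof}

\begin{example}
If $v$ has no multiple roots, then type and unordered type agree. So any classical GWA derived equivalent to $T(v)$ is Morita equivalent to it. With multiple roots the two classifications differ. The algebras
\[
T\big(h^2(h-1)(h-2)\big)\quad\text{and}\quad T\big(h(h-1)^2(h-2)\big)
\]
are derived equivalent. They are not Morita equivalent, because $(1,2,1)$ is neither $(2,1,1)$ nor its reverse. The sign in Theorem \ref{classical} also ties different cosets of $\Z$ together. For $a\notin\Z$, the algebras
\[
T\big(h^2(h-1)(h-a)\big)\quad\text{and}\quad T\big(h(h-1)^2(h-a)\big)
\]
are always derived equivalent, and they are Morita equivalent exactly when $2a\in\Z$.
\end{example}

The Morita classification in \cite{T2} also covers tensor products of deformed preprojective algebras. Our lifting argument does not apply to tensor products of the algebras $e\Pi e$, since Lemma \ref{cm} depends on $\Pi$ having global dimension at most $2$.

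\begin{question}
Suppose that $T(v_1)\otimes\dots\otimes T(v_r)$ and $T(v'_1)\otimes\dots\otimes T(v'_r)$ are Morita equivalent. Can the factors be reordered so that $T(v_i)$ is Morita equivalent to $T(v'_i)$ for every $i$?
\end{question}

\end{document}
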